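# A classification of homometric planar lattice-convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariogram $g_K$ of a finite set $K\subseteq\mathbb Z^2$ records how often each vector occurs as a difference of two points of $K$. Averkov and Langfeld showed that $g_K$ determines a lattice-convex set $K$, up to translations and reflections, if the edges of $K$ are long enough in terms of their directions. They also constructed an infinite family of exceptions. We prove that there are no other exceptions. This solves the covariogram problem for planar lattice-convex sets. In particular, $K$ is determined whenever each of its edges contains at least three lattice points, and the number three is best possible.

*2010 Mathematics Subject Classification.* Primary: 52C05, 05B10; Secondary: 52B20, 16S34.

*Key words and phrases.* Covariogram, direct sum, discrete tomography, Farey fractions, homometric sets, lattice-convex set, Newton polygon, phase retrieval.

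## 1 Introduction

A diffraction experiment reveals the autocorrelation of an object, and one would like to recover the object from it. For a convex body $K\subseteq\mathbb R^d$ the autocorrelation is the covariogram $u\mapsto\operatorname{vol}(K\cap(K+u))$. Matheron asked whether it determines $K$ up to translations and point reflections. The answer is positive for polygons [Nag93, Bia02], for all planar convex bodies [AB09] and for three-dimensional polytopes [Bia09]. It is negative for $d\ge4$ [Bia05]. A recent preprint [LLSY26] gives a positive answer for all convex bodies in $\mathbb R^3$. See [Bia23] for a survey.

The discrete version concerns *lattice-convex* sets, that is, intersections of $\mathbb Z^d$ with convex sets, and the covariogram $g_K(u)=|K\cap(K+u)|$. It was posed by Daurat, Gérard and Nivat [DGN05] and by Gardner, Gronchi and Zong [GGZ05], who found that uniqueness already fails in the plane. Baake and Grimm [BG07] used this failure to build distinct model sets with the same diffraction.

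The strongest planar results known to us are due to Averkov and Langfeld. In [AL12, Theorem 2.1] they prove uniqueness under the condition $m(K)\ge\delta(K)^2+\delta(K)+1$. Here $m(K)$ measures the lengths of the edges and the differences of lengths of parallel edges. The parameter $\delta(K)\ge1$ is a ratio of determinants of edge normals, and it can be arbitrarily large. In the same paper they construct infinitely many exceptional pairs of the form $S\oplus T$, $S\oplus(-T)$. In [AL16, Theorem 2.4] they show, with computer assistance, that there are no further pairs of this form in which $T$ is lattice-convex, $T$ tiles $\mathbb Z^2$ with a sublattice, and $S$ lies in that sublattice. They ask whether every exceptional pair comes from a direct sum, and whether every pair that does belongs to their family [AL12, Questions 2.4 and 2.7]; see also [AL16, Problem 2.5].

We show that their family contains every exceptional pair. No assumption on edges, direct sums or tilings is needed, and the proof uses no computer.

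Section 2 states the results. Theorem 2.1 is proved in Section 3 and Corollary 2.2 in Section 4.

## 2 Results and open questions

Let $\mathcal K(\mathbb Z^2)$ be the class of finite lattice-convex sets that affinely span $\mathbb R^2$. We write $o$ for the origin, $\overline K$ for the convex hull of $K$, and $[K]$ for the set of all translates of $K$ and $-K$. An *edge* of $K$ is the set of lattice points on an edge of $\overline K$. A pair $(K,L)$ is *nontrivially homometric* if $g_K=g_L$ and $[K]\ne[L]$. We call $K\in\mathcal K(\mathbb Z^2)$ *determined* if it forms no such pair with a set $L\in\mathcal K(\mathbb Z^2)$. We write $S\oplus T$ for $S+T$ if each element of the sum has only one representation.

For an integer $k\ge1$ put
$$T_k=(\{0,\dots,k\}\times\{0\})\cup(\{0,\dots,k-1\}\times\{1\}),$$
$$w_1=(-k-1,1),\qquad w_2=(k,1),\qquad \mathbb L_k=\mathbb Zw_1+\mathbb Zw_2 .$$
A nonempty finite set $S$ is *$k$-admissible* if $S=\overline S\cap\mathbb L_k$, the set $S$ is not centrally symmetric, and every edge of $\overline S$ is parallel to $w_1$, $w_2$ or $w_1+w_2$. We use the following result [AL12, Theorem 2.5 and Corollary 2.6].

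> **(AL)** Let $S\subseteq\mathbb Z^2$ be finite with $o\in S$. Then $S$ is $k$-admissible if and only if the sum $S+T_k$ is direct and $(S\oplus T_k,\,S\oplus(-T_k))$ is a nontrivially homometric pair of sets in $\mathcal K(\mathbb Z^2)$.

**Theorem 2.1.** *For $K,L\in\mathcal K(\mathbb Z^2)$ the following conditions are equivalent.*

(i) *The pair $(K,L)$ is nontrivially homometric.*

(ii) *There are $k\ge1$, a $k$-admissible set $S$ and $M\in GL_2(\mathbb Z)$ such that $MK\in[S\oplus T_k]$ and $ML\in[S\oplus(-T_k)]$.*

The new implication is (i) ⇒ (ii). It answers Questions 2.4 and 2.7 of [AL12] and the planar case of [AL16, Problem 2.5].

**Corollary 2.2.** *Let $K\in\mathcal K(\mathbb Z^2)$.*

(a) *If $K$ is not determined, then its edges have exactly six directions, and at least two of its edges consist of two points and are parallel to no other edge.*

(b) *If every edge of $K$ has at least three points, then $K$ is determined.*

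(c) *The sets $L\in\mathcal K(\mathbb Z^2)$ with $g_L=g_K$ form at most two classes $[L]$.*

The hypothesis of [AL12, Theorem 2.1] forces every edge to have at least $\delta(K)^2+\delta(K)+1\ge3$ points, so part (b) contains its uniqueness assertion. Part (b) applies, for example, to the lattice points of every integer dilate of a lattice polygon by a factor of at least $2$.

**Remark 2.3.** Parts (a) and (b) are sharp. If $k$ is large and $\overline S$ is a large triangle, then $S\oplus T_k$ has two edges with two points, and all its other edges are as long as one wishes.

Our proof uses the convexity of both sets, and it is planar. Two questions remain.

**Question 2.4.** Which sets in $\mathcal K(\mathbb Z^2)$ are determined by their covariogram among all finite subsets of $\mathbb Z^2$?

**Question 2.5.** Is a lattice-convex subset of $\mathbb Z^3$ determined among lattice-convex sets once all its edges have more points than some absolute constant?

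## 3 Proof of Theorem 2.1

The implication (ii) ⇒ (i) follows from (AL). For the converse we fix a nontrivially homometric pair $(K,L)$ in $\mathcal K(\mathbb Z^2)$.

The proof is organized as follows. We choose an edge direction that is extremal in the Stern–Brocot tree and compare $K$ and $L$ along the lattice lines in this direction. On the first line where they differ, one set is a unit shift of the other (Lemma 3.3). A second comparison shows that both sets begin with copies of a tile $T_k$ (Proposition 3.8). Finally we show that this tiling continues through the whole set.

We start from the factorization theorem of Rosenblatt and Seymour [RS82]; an analytic factorization of the same kind is used in [LLSY26]. We also use the determination of opposite edges from [AL12, Lemma 3.1], which follows [Bia02]. Working inwards from the extreme differences is a familiar device for the partial digest problem [LSS03]. For Farey fractions and the Stern–Brocot tree see [GKP94, §4.5].

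### 3.1 Edge directions

We identify a finite set with the Laurent polynomial $\sum x^ay^t$, summed over its points $(a,t)$. For $f=\sum_tf_t(x)y^t$ we call $f_t$ *row $t$* of $f$. The *first* and *last* rows of $f$ are the least and greatest $t$ with $f_t\ne0$. Put $f^*=f(x^{-1},y^{-1})$ and $I_n=1+x+\dots+x^{n-1}$. The *slope* of a vector $(a,t)$ is $a/t$.

The equation $g_K=g_L$ means $KK^*=LL^*$. By [RS82, Theorem 2.3] there are $A,B\in\mathbb Z[x^{\pm1},y^{\pm1}]$ such that $K=AB$ and $L=\pm AB^*$, up to monomial factors. Evaluation at $(1,1)$ shows that the sign is $+$.

Let $\overline f$ be the Newton polygon of $f$, which may be degenerate. For a primitive vector $e$, let $\ell_f(e)\ge0$ be the lattice length of the edge of $\overline f$ that runs counterclockwise in direction $e$. Then
$$\ell_K(e)=\ell_A(e)+\ell_B(e),\qquad \ell_L(e)=\ell_A(e)+\ell_B(-e).$$
By [AL12, Lemma 3.1], the unordered pairs $\{\ell_K(e),\ell_K(-e)\}$ and $\{\ell_L(e),\ell_L(-e)\}$ coincide. Hence $\ell_A(e)=\ell_A(-e)$ or $\ell_B(e)=\ell_B(-e)$.

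We say that the direction $\pm e$ has *type A* if $\ell_A(e)\ne\ell_A(-e)$ and *type B* if $\ell_B(e)\ne\ell_B(-e)$. In these two cases it is *unbalanced*, and otherwise it is *balanced*. Replacing $L$ by $-L$ exchanges the types. There is an unbalanced direction, since otherwise $\ell_K=\ell_L$ and $K$ would be a translate of $L$.

An unbalanced direction $w$ is a *leaf* if there are unimodular coordinates in which $w=(1,0)$ and all other unbalanced directions have slopes in $[0,1]$.

**Lemma 3.1.** *Let $C$ be the open cone spanned by a basis $f_1,f_2$ of $\mathbb Z^2$, and suppose that $C$ contains an unbalanced direction. Then $C$ contains a leaf $w=g_1+g_2$, where $g_1,g_2$ is a basis of $\mathbb Z^2$ lying in the closure of $C$. Unless $\{g_1,g_2\}=\{f_1,f_2\}$, one of $\pm(g_1-g_2)$ also lies in that closure.*

*Proof.* Among the unbalanced primitive vectors in $C$, choose $w$ with the largest coordinate sum with respect to $f_1,f_2$. Let $g_1,g_2$ be its parents in the Stern–Brocot tree. They have the stated properties. Every other primitive vector strictly between $g_1$ and $g_2$ has a larger coordinate sum, so it is balanced. The coordinates with $g_1=(1,1)$ and $g_2=(0,-1)$ show that $w$ is a leaf. ∎

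In particular, leaves exist. The next lemma will be used three times.

**Lemma 3.2.** *Let $n>n'\ge1$, and let*
$$d=\delta_1x^{a_1}-\delta_2x^{n+a_2},\qquad d'=\delta_3x^{a_3}-\delta_4x^{n'+a_4},$$
*with integers $\delta_k,a_k$, satisfy $I_{n'}d=I_nd'$. Assume that $a_1\le a_2$ if $\delta_1\delta_2<0$, that $a_1\le a_2+1$ if $\delta_1\delta_2>0$, and that $a_3\le a_4$ if $\delta_3\delta_4\ne0$. Then either all $\delta_k$ vanish, or all $\delta_k$ are equal and all $a_k$ are equal.*

*Proof.* The two terms of $d$ cannot cancel, nor can those of $d'$. So all $\delta_k$ vanish if $d=0$.

Let $d\ne0$, and let $\zeta$ be a primitive $n$th root of unity. Since $I_{n'}(\zeta)\ne0$, we have $d(\zeta)=0$, that is, $\delta_1=\delta_2\zeta^{a_2-a_1}$. Thus $\delta_1\delta_2\ne0$, and $a_1=a_2+1$ is impossible. So $a_1\le a_2$. Then $d'=d(1-x^{n'})/(1-x^n)$ agrees with $\delta_1x^{a_1}(1-x^{n'})$ in all degrees below $a_1+n$. As $d'$ has at most two terms, it equals this binomial, and $d=\delta_1x^{a_1}(1-x^n)$. ∎

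### 3.2 The first row in which the sets differ

Fix a leaf $w$ and coordinates as in its definition. We may assume that $w$ has type A. After a reflection in $o$, if necessary, the lowest rows of $K$ and $L$ have $n$ points and their highest rows have $n'$ points, where $n>n'\ge1$. From now on $\zeta$ is a primitive $n$th root of unity.

Multiply $A,B,A^*,B^*$ by monomials so that each has first row $0$ and this row begins in degree $0$. Call the results $A,B,A',B'$. Then
$$X=AB,\qquad Y=AB',\qquad X'=A'B,\qquad Y'=A'B'$$
are translates of $K,L,-L,-K$, with $X_0=Y_0=I_n$ and $X'_0=Y'_0=I_{n'}$. They satisfy
$$XY'=X'Y,\qquad\text{hence}\qquad (X-Y)X'=(X'-Y')X.\tag{1}$$

Let $H$ be the last row of these four sets and $h$ the last row of $B$. Let $j\ge1$ be the first row of $B-B'$. It is also the first row of $X-Y$ and of $X'-Y'$. Up to a monomial factor, the operation $*$ changes the sign of $B-B'$. So the last row of $B-B'$ is $h-j$, and
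$$2j\le h.$$

For any of these polynomials $Z$, write the section of $\overline Z$ at height $t$ as $[\lambda_Z(t),\rho_Z(t)+b_Z]$, where $b_Z$ is the length of the bottom face. We call $\lambda_Z$ and $\rho_Z$ the left and right *chains*. They are convex and concave, respectively, they vanish at $0$, and their vertices are lattice points. A chain of a product is obtained by merging the edges of the chains of the factors in order of slope.

Put $\lambda^\circ(t)=\lambda(H)-\lambda(H-t)$. Since $Y'$ is a reflection of $X$ and $X'$ is a reflection of $Y$,
$$\rho_{Y'}=\lambda_X^\circ,\qquad \rho_Y=\lambda_{X'}^\circ,\qquad \rho_{X'}=\lambda_Y^\circ,\qquad \rho_X=\lambda_{Y'}^\circ.\tag{2}$$
For each left chain $\lambda$ in (2), the chains $\lambda$ and $\lambda^\circ$ have the same slopes. Their increments over intervals of length $s$ lie in $[\lambda(s),\lambda^\circ(s)]$. The function $\lambda^\circ-\lambda$ is nonnegative, concave and symmetric about $H/2$.

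Since $w$ does not have type B, the four chains of $B$ and $B'$ have the same value $\theta h$ at $h$. So $X$ and $Y$ have the same top row, and so do $X'$ and $Y'$. Merging further edges lowers a left chain and raises a right chain. Therefore
$$\lambda_Z(t)\le\theta t\le\rho_Z(t)\qquad(0\le t\le h,\ Z\in\{X,Y,X',Y'\}).\tag{3}$$
For $Z,W\in\{X',Y'\}$, the concave function $\rho_Z-\lambda_W$ equals $0$ at $0$ and $n-n'$ at $H$. Hence
$$\lambda_W\le\rho_Z\quad\text{on }[0,H]\qquad(Z,W\in\{X',Y'\}).\tag{4}$$

For integers $0\le t\le H$ put $l_Z(t)=\lceil\lambda_Z(t)\rceil$ and $r_Z(t)=\lfloor\rho_Z(t)\rfloor$, and
$$P=(l_X,r_X,l_{X'},r_{X'}),\qquad Q=(l_Y,r_Y,l_{Y'},r_{Y'}).$$
A vector is *constant* if it is a multiple of $\mathbf 1=(1,1,1,1)$. By lattice-convexity,
$$(1-x)X_t=x^{P_1(t)}-x^{n+P_2(t)},\qquad (1-x)X'_t=x^{P_3(t)}-x^{n'+P_4(t)},\tag{5}$$
and the same holds for $Y,Y'$ with $Q$.

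Our assumptions are invariant under the *mirror symmetry*: apply $(a,t)\mapsto(t-a,t)$, exchange $K$ and $L$, and renormalize. It replaces $\lambda_X$ by $t-\rho_Y$ and $\lambda_Y$ by $t-\rho_X$, and likewise for the other chains.

**Lemma 3.3.** *We have $P(t)=Q(t)$ for $t<j$. After possibly exchanging $K$ and $L$, there is an integer $p$ with $P(j)=p\mathbf 1$ and $Q(j)=(p+1)\mathbf 1$.*

*Proof.* A nonempty row determines $l$ and $r$. By (3), an empty row $t\le h$ has $l=\lceil\theta t\rceil$ and $r=\lfloor\theta t\rfloor$. This gives the first claim.

The chains $\lambda_X$ and $\lambda_Y$ have the same endpoints. They also have the same edges with slopes outside $[0,1]$, because $w$ is a leaf. So they coincide outside an interval with integer endpoints on which both have slopes in $[0,1]$. Hence $|l_X(j)-l_Y(j)|\le1$, and the same holds for the other three pairs of chains.

By (5), the polynomials $d=(X-Y)_j$ and $d'=(X'-Y')_j$ have the form in Lemma 3.2, with $\delta_k=Q_k(j)-P_k(j)$ and $a_k=\min\{P_k(j),Q_k(j)\}$. If $\delta_1\delta_2\ne0$, then (3) gives $a_1\le\lceil\theta j\rceil-1\le\lfloor\theta j\rfloor\le a_2$. The same applies to $a_3,a_4$. By (1), $I_{n'}d=I_nd'$. Since $d\ne0$, Lemma 3.2 finishes the proof. ∎

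Thus $p<\theta j<p+1$, and
$$(X-Y)_j=x^p(1-x^n),\qquad (X'-Y')_j=x^p(1-x^{n'}).\tag{6}$$
The mirror symmetry preserves this normalization, with $j-1-p$ in place of $p$.

**Lemma 3.4.**

(a) *Over every interval of length $j$, the increments of $\lambda_Y,\lambda_{Y'},\rho_X,\rho_{X'}$ lie in $(p,p+1)$. Those of the other four chains in (2) lie in $(p-1,p+2)$.*

(b) *In the rows $j\le t\le H-j$ we have $l_X\le r_{Y'}$ and $l_{X'}\le r_Y$. In the rows $j\le t\le H$ we have $l_{X'}\le r_{Y'}$.*

(c) *There is a number $\tau$ such that, on $[0,j]$, the slopes of $\lambda_Y,\lambda_{Y'}$ are at most $\tau$ and those of $\rho_X,\rho_{X'}$ are at least $\tau$. In row $j-s$, where $1\le s\le j$, all four values $l$ exceed $p-s\tau$ and all four values $r$ are less than $p+1-s\tau$.*

(d) *All chains in (2) have slopes in $[0,1]$.*

*Proof.* Part (a) follows from (2) and Lemma 3.3.

(b) The functions $\rho_{Y'}-\lambda_X$ and $\rho_Y-\lambda_{X'}$ are concave and symmetric, and they are at least $1$ at $j$. The concave function $\rho_{Y'}-\lambda_{X'}$ is at least $1$ at $j$ and at $H$. A closed interval of length $1$ contains an integer.

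(c) Let $\tau$ be the slope of $\lambda_{B'}$ on $[j-1,j]$. The chain $\rho_B$ has the slopes of $\lambda_{B'}$ in reverse order, and $2j\le h$. So its slopes on $[0,j]$ are at least $\tau$. Merging edges gives the first claim. The second follows from $\lambda_Y(j),\lambda_{Y'}(j)>p$, from $\rho_X(j),\rho_{X'}(j)<p+1$, and from $P(j-s)=Q(j-s)$.

(d) Edges of negative slope have balanced directions. If there are any, they form a common initial part of the four left chains, ending at a lattice point $(a,t)$ with $a\le-1$. We have $t<j$, since $l_X(j)\ne l_Y(j)$. Then $\tau\ge0$, so $r_X(t)\ge0>l_X(t)$. But (c) gives $r_X(t)\le l_X(t)$. Slopes above $1$ are excluded by the mirror symmetry. ∎

### 3.3 The second comparison

Put
$$U=I_{n'}X-I_nX',\qquad V=I_{n'}Y-I_nY'.$$
We have $U\ne0$, because $U_H(1)=n'^2-n^2$. Let $i\ge1$ be the first row of $U$. Since $U=B(I_{n'}A-I_nA')$,
$$i\le H-h,\qquad\text{and so}\qquad i+j\le H-j.\tag{7}$$
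By (1), $UY=VX$. Hence $V$ also has first row $i$, and $U_i=V_i$. Moreover $(U-V)Y=V(X-Y)$, so (6) yields
$$I_{n'}(X-Y)_{i+j}-I_n(X'-Y')_{i+j}=x^p(1-x)U_i.\tag{8}$$

Suppose that $P(t-1)=q\mathbf 1$. By Lemma 3.4(d), $P(t)=q\mathbf 1+\epsilon$ with $\epsilon\in\{0,1\}^4$. Then (5) gives $(1-x)U_t=x^q\Theta(\epsilon)$, where
$$\Theta(\epsilon)=(\epsilon_3-\epsilon_1)+(\epsilon_1-\epsilon_4)x^{n'}+(\epsilon_2-\epsilon_3)x^n+(\epsilon_4-\epsilon_2)x^{n+n'}.\tag{9}$$
The same holds for $Q$ and $V$. The polynomial $\Theta(\epsilon)$ vanishes exactly when $\epsilon$ is constant, and otherwise it determines $\epsilon$. By induction,
$$P(t)=\xi(t)\mathbf 1,\qquad Q(t)=\eta(t)\mathbf 1\qquad(0\le t<i)$$
for integer-valued functions $\xi,\eta$, whereas $P(i)$ and $Q(i)$ are not constant. In particular $i\ne j$.

We write $v=(p,j)$, $v'=(p+1,j)$ and $\phi_\sigma(a,t)=a-\sigma t$.

**Lemma 3.5.** *We have $i>j$. For $1\le s\le j$ we have $s\tau\notin\mathbb Z$ and $\xi(j-s)=\eta(j-s)=p-\lfloor s\tau\rfloor$.*

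*Proof.* *Step 1: $l_X(t)=r_X(t)$ for all $t<j$.* Suppose that $t<j$ is the first row in which this fails. By Lemma 3.4(c) and (3), we have $l_X(t)=c+1$ and $r_X(t)=c$ for an integer $c$ with $c<\theta t<c+1$. The rows of $X$ below $t$ have $n$ points, so they vanish at $\zeta$. Putting $x=\zeta$ in (1) and using (6), we obtain
$$(X-Y)_{t+j}(\zeta)=\zeta^p(1-\zeta)X_t(\zeta)=-\zeta^{c+p}(1-\zeta).$$
Let hats denote the values in row $t+j$, diminished by $c+p$. By (5), the last equation reads
$$(\zeta^{\hat l_X}-\zeta)+(\zeta^{\hat r_Y}-\zeta)+(\zeta^2-\zeta^{\hat l_Y})+(1-\zeta^{\hat r_X})=0.$$
Since $t+j\le h$, Lemma 3.4(a) and (3) give $\hat l_X,\hat r_Y\in\{0,1,2\}$, $\hat l_Y\in\{1,2\}$ and $\hat r_X\in\{0,1\}$. After division by $1-\zeta$, each bracket is therefore $0$, $1$ or $-\zeta$. The numbers $1$ and $-\zeta$ lie in a common open half-plane bounded by a line through $0$. So all four brackets vanish. Thus $\hat l_Y=2$ and $\hat r_X=0$, which contradicts (3).

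By Lemma 3.4(c), it follows that $s\tau\notin\mathbb Z$ and $l_X(j-s)=r_X(j-s)=p-\lfloor s\tau\rfloor$ for $1\le s\le j$. So $\tau$ lies strictly between two consecutive fractions $\sigma_-=p_-/q_-$ and $\sigma_+=p_+/q_+$ of denominator at most $j$. Put $e_\pm=(p_\pm,q_\pm)$. Then
$$p_+q_--p_-q_+=1,\qquad q_-+q_+>j,\qquad \lfloor s\tau\rfloor\le s\sigma_-,\qquad s\sigma_+\le\lfloor s\tau\rfloor+1\tag{10}$$
for $1\le s\le j$. The last two inequalities are equalities when $q_-\mid s$ and $q_+\mid s$, respectively. Hence $v-e_-$ and $v'-e_+$ lie on the graph of $l_X$. Taking $s=j$ gives $p/j\le\sigma_-$.

*Step 2: $i>j$.* Suppose that $i<j$, and put $c=l_X(i)$. By Step 1, Lemma 3.4(c) and (3), the vector $P(i)=Q(i)$ is $(c,c,c+1,c)$ or $(c,c,c,c-1)$. By the mirror symmetry we may assume the former. Then $U_i=x^cI_n$, and $c<\lambda_{X'}(i)\le ip/j\le i\sigma_-$.

We claim that $q_->i$. Otherwise choose $0\le t<i$ with $q_-\mid j-t$. Then $\lambda_{X'}(t)\le\xi(t)=p-(j-t)\sigma_-$ and $\lambda_{X'}(j)\le p$. Convexity and (10) give $\lambda_{X'}(i)\le p-(j-i)\sigma_-\le c$, a contradiction.

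Consider the edge of $\rho_X$ over $[j-1,j]$. Its slope $\sigma$ is at least $\tau$. It is less than $\sigma_+$, because $\rho_X(j-q_+)\ge p+1-p_+$ and $\rho_X(j)<p+1$. By (10), its lower vertex has the form $v'-k_1e_++k_2e_-$ with integers $k_1\ge1$ and $k_2\ge0$. This vertex maximizes $\phi_\sigma$ on the graph of $r_X$, and $\phi_\sigma(e_-)<0<\phi_\sigma(e_+)$. So the vertex is $v'-e_+$.

Since $\sigma_-<\sigma<\sigma_+$, the edge has height at least $q_-+q_+$. It therefore extends beyond row $i+j$. From $p_-i-q_-c\ge1$ and (10) we get $(i+q_+)\sigma_-\ge c+p_+$. Hence
$$\rho_X(i+j)=p+1-p_++(i+q_+)\sigma>c+p+1.$$

Let hats denote the values in row $i+j$, diminished by $c+p$. With Lemma 3.4(a) and (3) we obtain
$$\hat r_X=1,\qquad \hat r_Y\in\{0,1,2\},\qquad \hat l_Y\in\{0,1\},\qquad \hat l_{X'}\ge0,\qquad \hat l_{Y'}\ge1.$$
Put $d=x^{-c-p}(X-Y)_{i+j}$ and $d'=x^{-c-p}(X'-Y')_{i+j}$. Equation (8) reads $I_{n'}d=I_n(d'+1-x)$. The lowest term on the right is positive and has degree $0$. So $\hat l_X=0$ and $\hat l_Y=1$, and $d$ is one of $1+x^n$, $1$, $1-x^{n+1}$. None of these vanishes at $\zeta$, a contradiction. ∎

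We keep the notation $\sigma_\pm$, $p_\pm$, $q_\pm$, $e_\pm$, and we put $c=\xi(i-1)$. From now on hats denote the values in row $i+j$, diminished by $c+p$.

**Lemma 3.6.** *We have $\eta(i-1)=c$ and $P(i)=Q(i)=c\mathbf 1+\epsilon$. Here $\epsilon\in\{0,1\}^4$ is not constant and satisfies*
$$\epsilon_1\le\epsilon_4,\qquad \epsilon_3\le\epsilon_2,\qquad \epsilon_3\le\epsilon_4.$$
*In particular, $\min\{\epsilon_1,\epsilon_3\}=0$ and $\max\{\epsilon_2,\epsilon_4\}=1$.*

*Proof.* Lemma 3.4(b) and $\lambda_Y\le\rho_{X'}$ give $\eta(i-1)\in\{c,c+1\}$. If $\eta(i-1)=c$, then $U_i=V_i$ and (9) give $P(i)=Q(i)$. The inequalities then follow from Lemma 3.4(b).

Suppose that $\eta(i-1)=c+1$. Let $\Theta_P,\Theta_Q$ be the polynomials (9) for $P$ and $Q$ in row $i$. Then $\Theta_P=x\Theta_Q\ne0$. Both have coefficients in $\{0,\pm1\}$ with sum zero. Comparing exponents gives $n'=1$. It also shows that either $\Theta_Q=\pm(1-x^n)$, or $n=2$ and $\Theta_Q$ is $\pm(1-x)$ or $\pm(x-x^2)$.

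Each plus sign gives $l_{Y'}(i)=c+2$ and $r_{X'}(i)=c$, contrary to (4). The minus signs give the following cases.

| Case | $n$ | $P(i)-c\mathbf 1$ | $Q(i)-c\mathbf 1$ |
|---|---|---|---|
| 1 | any | $(0,0,0,1)$ | $(2,2,1,2)$ |
| 2 | $2$ | $(0,1,0,1)$ | $(2,1,1,1)$ |
| 3 | $2$ | $(1,0,1,1)$ | $(1,2,1,2)$ |

Case 3 is the mirror image of Case 2.

*Case 1.* Here $\lambda_Y(i)>\rho_X(i)$, so $h<i$ by (3). At a vertex $(a,s)$ of $\lambda_B$ we have $a\ge l_X(s)=\xi(s)$, and hence
$$\lambda_{B'}(s)\le\rho_B(s)\le\rho_X(s)<\xi(s)+1\le\lambda_B(s)+1.$$
By convexity, $\lambda_{B'}<\lambda_B+1$ on $[0,h]$. Choose $s$ with $\lambda_X(i)=\lambda_A(i-s)+\lambda_B(s)$. Then
$$\lambda_Y(i)\le\lambda_A(i-s)+\lambda_{B'}(s)<\lambda_X(i)+1\le c+1.$$
This contradicts $l_Y(i)=c+2$.

*Case 2.* Here $U_i=-x^{c+1}$. Put $d=x^{-c-p}(X-Y)_{i+j}$ and $d'=x^{-c-p}(X'-Y')_{i+j}$. Equation (8) reads
$$(1+x)d'=d+x-x^2.$$
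Thus $d(-1)=2$. So the two shifted rows of $X$ and $Y$ take the values $1$ and $-1$ at $x=-1$. By (5), both $\hat r_X$ and $\hat l_Y$ are odd, and Lemma 3.4(a) gives $\hat r_X=1$ and $\hat l_Y=3$. The shifted row of $X$ therefore ends in degree $2$, and that of $Y$ begins in degree $3$.

The coefficient of $x^2$ in $d'$ is the alternating sum of the coefficients of $d+x-x^2$ up to degree $2$. This sum is $1-2=-1$. On the other hand, $\hat r_{X'}\ge\hat l_Y-1=2$ by (2), and $\hat l_{X'}\le2$ by Lemma 3.4(a). So the shifted row of $X'$ contains $x^2$, and the coefficient is nonnegative. This is a contradiction. ∎

Put $u=(c,i)$, $u'=(c+1,i)$ and $m=u-v=u'-v'$. Since $p/j\le\sigma_-$, we can write $v=\alpha e_--\beta e_+$ with integers $\alpha\ge1$ and $\beta\ge0$.

**Lemma 3.7.**

(a) *There is a number $\sigma$ such that, in the rows $0\le t<i$, a lattice point $q$ lies on the graph of $\xi$ if and only if $\phi_\sigma(u)<\phi_\sigma(q)<\phi_\sigma(u')$. Moreover, $\sigma_-<\operatorname{slope}(m)<\sigma<\sigma_+$. Thus $m=m_1e_-+m_2e_+$ with integers $m_1,m_2\ge1$.*

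(b) *Let $\lambda\in\{\lambda_X,\lambda_{X'}\}$ satisfy $\lambda(i+j)\le c+p$. Then $\lambda(i)\le c$, $v=\alpha e_-$ and $m_1>\alpha(m_2-1)$. All slopes of $\lambda$ are at least $\sigma_-=p/j$.*

*Proof.* (a) By Lemma 3.6, one of $\lambda_X,\lambda_{X'}$ is at most $c$ at $i$, and one of $\rho_X,\rho_{X'}$ is at least $c+1$ at $i$. In the rows below $i$, both chains round to $\xi$. Convexity and concavity give, for $1\le s'<s\le i$,
$$\xi(i-s')-1<c-\tfrac{s'}s\bigl(c-\xi(i-s)\bigr),$$
$$\xi(i-s')+1>c+1-\tfrac{s'}s\bigl(c+1-\xi(i-s)\bigr).$$
These inequalities say that the open intervals
$$\Bigl(\frac{c-\xi(i-s)}s,\ \frac{c+1-\xi(i-s)}s\Bigr),\qquad 1\le s\le i,$$
intersect pairwise. Any $\sigma$ common to all of them has the first property.

Since $v$ lies on the graph, $\phi_\sigma(m)<0$. Since $v'-e_+$ lies on the graph and $v'$ lies to its right, $\phi_\sigma(e_+)>0$. Thus $\operatorname{slope}(m)<\sigma<\sigma_+$. The mirror symmetry gives $\operatorname{slope}(m)>\sigma_-$.

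(b) Let $\Omega=\{(a,t):0\le t\le H,\ a\ge\lambda(t)\}$. This convex set contains $o$, $v$ and $u+v$. It also contains $u$, which lies to the right of the segment $[o,u+v]$. So $\lambda(i)\le c$, and $\Omega$ contains the parallelogram spanned by $u$ and $v$.

By (a), the point $z=u-e_+$ lies to the left of the graph of $\xi$, so $z\notin\Omega$. With $N=\alpha m_2+\beta m_1\ge\alpha$ we have
$$z=\frac{\alpha+m_1}{N}\,v+\Bigl(1-\frac\alpha N\Bigr)u.$$
Hence $\alpha+m_1>N$. This means $\beta=0$ and $m_1>\alpha(m_2-1)$.

Suppose that the first edge of $\lambda$ has slope less than $\sigma_-$. Its upper vertex is $q=k_1e_--k_2e_+$ with $k_1,k_2\ge1$. If $k_1\ge\alpha+m_1$, then $z=(\alpha+m_1)e_-+(m_2-1)e_+$ lies in the triangle with vertices $o,u,q$, which is impossible.

So $k_1<\alpha+m_1$. Then $q$ lies below row $i$, and hence on the graph of $\xi$. The point $v-e_+$ lies to the left of this graph, so $\phi_\sigma(v-e_+)<\phi_\sigma(q)$. This forces $k_1<\alpha$. Thus $q$ lies below row $j$. There Lemma 3.5 and (10) give $\xi(t)\ge p-(j-t)\sigma_-=t\sigma_-$, a contradiction. ∎

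The mirror image of part (b) reads as follows. Let $\rho\in\{\rho_Y,\rho_{Y'}\}$ satisfy $\rho(i+j)\ge c+p+2$. Then $v'=\gamma e_+$ for an integer $\gamma\ge1$, we have $m_2>\gamma(m_1-1)$, and all slopes of $\rho$ are at most $\sigma_+=(p+1)/j$.

**Proposition 3.8.** *After possibly applying the mirror symmetry, the following statements hold.*

(a) *We have $p=0$ and $i=c(j+1)+j$, where $c\ge1$ and at least one of $c,j$ equals $1$. For $0\le t<i$,*
$$\xi(t)=\Bigl\lfloor\frac t{j+1}\Bigr\rfloor,\qquad \eta(t)=\Bigl\lfloor\frac{t+1}{j+1}\Bigr\rfloor.$$

(b) *We have $P(i+j)=P(i)$ and $Q(i+j)=P(i)+\mathbf 1$.*

(c) *All edge directions other than $w$ have slopes in $[0,1/j]$. The directions $e_-=(0,1)$ and $e_+=(1,j)$ have type B, and $|\ell_B(e_-)-\ell_B(-e_-)|=1$.*

*If $j=1$, these statements hold both before and after the mirror symmetry.*

*Proof.* We first show that $\hat P_k,\hat Q_k\in\{\epsilon_k,\epsilon_k+1\}$ for all $k$. For $l_Y,l_{Y'},r_X,r_{X'}$ this follows from Lemma 3.4(a). By the mirror symmetry, it remains to show that
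$$\lceil\lambda(i)\rceil+p\le\lceil\lambda(i+j)\rceil\le\lceil\lambda(i)\rceil+p+1\qquad\text{for }\lambda\in\{\lambda_X,\lambda_{X'}\}.$$
The lower bound is clear unless $\lambda(i+j)\le c+p$. In that case it follows from the slope bound in Lemma 3.7(b). The upper bound is clear unless $\lceil\lambda(i+j)\rceil\ge c+p+2$. In that case Lemma 3.4(b) gives $\lambda^\circ(i+j)\ge c+p+2$. So the slopes of $\lambda^\circ$, and hence those of $\lambda$, are at most $(p+1)/j$, and the upper bound follows.

By (5), equation (8) now takes the form in Lemma 3.2, with $a_k=\epsilon_k$ and $\delta_k=\hat Q_k-\hat P_k-1\le0$. The hypotheses hold because $\epsilon_1\le\epsilon_2+1$ and $\epsilon_3\le\epsilon_4$. Since $\epsilon$ is not constant, all $\delta_k$ vanish. That is,
$$\hat P=\epsilon,\qquad \hat Q=\epsilon+\mathbf 1.$$

By the last assertion of Lemma 3.6, both Lemma 3.7(b) and its mirror image apply. So $v=\alpha e_-$ and $v'=\gamma e_+$. Taking determinants gives $j=\alpha\gamma$. Also $j=\alpha q_-=\gamma q_+$. Hence $q_-q_+=j<q_-+q_+$, so one of $q_\pm$ is $1$. By the mirror symmetry we may assume $q_-=1$, and for $j=1$ this holds automatically.

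Since $0<\tau<1$, we get $p=0$, $e_-=(0,1)$, $e_+=(1,j)$, $\alpha=j$ and $\gamma=1$. This proves (b). The inequalities $m_2\ge m_1>j(m_2-1)$ force $m_1=m_2$, and they force $m_2=1$ or $j=1$. From $u=v+m$ we obtain $c=m_2$ and $i=c(j+1)+j$.

If $c=1$, then $\xi(j+1)=1-\lfloor j\sigma\rfloor=1$ by Lemma 3.7(a). The formulas for $\xi$ and $\eta$ follow by monotonicity. If $j=1$, then $1/2<\sigma<(c+1)/(2c+1)$. This gives $\xi(t)=c-\lfloor(i-t)\sigma\rfloor=\lfloor t/2\rfloor$, and the mirror symmetry gives $\eta$. So (a) holds.

The chains $\rho_X$ and $\rho_{X'}$ are less than $1$ at $j$ and have lattice vertices. Hence their slopes are less than $1/j$. One of $\rho_Y,\rho_{Y'}$ has all slopes at most $1/j$. By (2), every nonhorizontal edge direction occurs in $\rho_Y$ or $\rho_{X'}$, and also in $\rho_{Y'}$ or $\rho_X$. So all slopes lie in $[0,1/j]$.

Now $\rho_Y(j)\ge1$ shows that $e_+$ occurs in $\rho_Y$, while it does not occur in $\rho_X$. By (a), the vertical edges of $\lambda_X$ and $\lambda_Y$ have lengths $j$ and $j-1$. This proves (c). ∎

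We call a normalization as in Proposition 3.8 a *normal form* of the leaf. For example, $A=1+x+x^2y^3$ and $B=1+y+xy^2$ give a normal form with $n=2$, $n'=j=c=1$, $i=3$ and $\epsilon=(1,0,0,1)$.

### 3.4 Continuation of the tiling

So far the leaf was arbitrary. We now choose it with more care.

**Lemma 3.9.** *Some leaf has a normal form in which either $j\ge2$, or $j=1$ and no direction of type B has slope in $(0,1/2)$.*

*Proof.* Suppose that $j=1$ in every normal form of every leaf. To each normal form attach the open cone spanned by $(0,1)$ and $(1,2)$ in its coordinates. Choose a leaf $w$ and a normal form whose cone $C$ contains the fewest unbalanced directions. Suppose that $C$ contains a direction of the type opposite to that of $w$.

Let $w^*=g_1+g_2$ be a leaf in $C$ given by Lemma 3.1. In a normal form of $w^*$, the slopes of $g_1$ and $g_2$ are consecutive integers, and the slope of $w$ lies strictly between them. By Proposition 3.8(c), these integers are $0$ and $1$. So $g_1$ and $g_2$ have the type opposite to that of $w^*$, and $w^*$ is the only edge direction strictly between them.

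If $g_1,g_2$ span $C$, then $w^*$ is the only edge direction in $C$. It has the type of $w$, because the generator $(0,1)$ of $C$ has the opposite type. This contradicts our supposition.

Otherwise we may assume that $g_1-g_2$ lies in the closure of $C$. The open cone spanned by $g_1$ and $g_1-g_2$ is, up to sign, the cone attached to a normal form of $w^*$. It is contained in $C$ and does not contain $w^*$. This contradicts the choice of $C$. ∎

Fix such a normal form and put
$$T=\sum_{t=0}^{i-1}x^{\xi(t)}y^t,\qquad T'=\sum_{t=0}^{i-1}x^{\eta(t)}y^t.$$
Since $\xi(i-1-t)=c-\eta(t)$, the set $T'$ is a reflection of $T$. Put $e_0=(1,j+1)$. If $c=1$, then $T$ is $T_j$ in the basis $e_-,e_0$. If $j=1$, then $T$ is $T_c$ in the basis $e_0,e_-$.

Our aim is to show that
$$R=XT'-YT\qquad\text{and}\qquad R'=X'T'-Y'T$$
vanish. By (5), $R=D^1-x^nD^2$ and $R'=D^3-x^{n'}D^4$, where
$$D^k=\frac1{1-x}\Bigl(T'\sum_{t=0}^Hx^{P_k(t)}y^t-T\sum_{t=0}^Hx^{Q_k(t)}y^t\Bigr)\qquad(k=1,\dots,4).$$
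*Block $b$* consists of the rows $bi,\dots,bi+i-1$. It is *regular* for $k$ if, for some integer $g$,
$$P_k(bi+s)=g+\xi(s),\qquad Q_k(bi+s)=g+\eta(s)\qquad(0\le s<i).\tag{11}$$
Block $0$ is regular for every $k$.

**Lemma 3.10.** *Let $t=bi+s\le H$ with $0\le s<i$, and suppose that $D^k$ vanishes in all rows below $t$. Then $D^k_t=\delta_kx^{a_k}$, as follows.*

(a) *If $s\not\equiv j\pmod{j+1}$, then $\delta_k=Q_k(t)-P_k(t)\in\{0,\pm1\}$ and $a_k=\min\{P_k(t),Q_k(t)\}$.*

(b) *If $s\equiv j\pmod{j+1}$, then $\delta_k\le0$, $P_k(bi)=Q_k(bi)$ and $a_k=P_k(bi)+\xi(s)$.*

*If $D^k$ vanishes up to the end of a block contained in $\{0,\dots,H\}$, then this block is regular for $k$.*

*Proof.* We use induction over the rows. Regular blocks contribute nothing to $D^k$, so only block $b$ has to be considered. Put $g=P_k(bi)$. By Proposition 3.8(c), the functions $P_k$ and $Q_k$ are nondecreasing and grow by at most $1$ over any $j$ consecutive steps.

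*Let $s<j$.* We have $T'-T\equiv(x-1)y^j \pmod{y^{j+1}}$. By induction, $P_k$ and $Q_k$ agree in the earlier rows of block $b$. They also agree in the last row of block $b-1$, if $b\ge1$. So
$$D^k_t=\frac{x^{P_k(t)}-x^{Q_k(t)}}{1-x},\qquad |P_k(t)-Q_k(t)|\le1.$$
This is (a), and $D^k_t=0$ means $P_k(t)=Q_k(t)$.

*Let $s=j$.* Now $P_k(t),Q_k(t)\in\{g,g+1\}$, and
$$D^k_t=\frac{x^{P_k(t)}-x^{Q_k(t)}}{1-x}-x^g=\bigl(Q_k(t)-P_k(t)-1\bigr)x^g.$$
This is (b). If $D^k_t=0$, then $P_k(t)=g$ and $Q_k(t)=g+1$. By monotonicity, (11) then holds in all rows of the block up to $t$.

*Let $s>j$.* By induction, (11) holds in the earlier rows of the block. So
$$(1-x)D^k_t=\bigl(x^{P_k(t)}-x^{g+\xi(s)}\bigr)-\bigl(x^{Q_k(t)}-x^{g+\eta(s)}\bigr).$$

If $j\ge2$, then $s\le2j$ and $\xi(s)=\eta(s)=1$. For $s=j+1$, the growth bound gives $Q_k(t)=g+1$ and $P_k(t)\in\{g,g+1\}$. For $s>j+1$, it gives $P_k(t)=g+1$ and $Q_k(t)\in\{g+1,g+2\}$. So (a) holds, and $D^k_t=0$ gives (11) in row $t$.

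If $j=1$ and $s$ is odd, we argue as for $s=j$, with $g+\xi(s)$ in place of $g$.

Finally let $j=1$ and $s$ be even. For some $q$, both functions equal $q$ in row $t-2$, and they equal $q$ and $q+1$ in row $t-1$. Thus (a) holds, and $D^k_t=0$ gives (11), unless $P_k(t)=q$ and $Q_k(t)=q+2$.

In this last case consider the two chains on $[t-2,t]$. Each is either linear there or has a lattice vertex in row $t-1$. In either event, the chain of $P_k$ has slopes less than $1/2$ on this interval, and that of $Q_k$ has slopes greater than $1/2$. So the total heights of the edges of slope less than $1/2$ in the two chains differ by at least $2$. But the two chains differ only in edges of type B. By Lemma 3.9 and Proposition 3.8(c), these heights differ by exactly $1$, a contradiction. ∎

**Lemma 3.11.** $R=R'=0$.

*Proof.* By (1), $RX'=R'X$. Suppose that $R\ne0$, and let $t_0$ be its first row. Then $t_0\ge i$, and $I_{n'}R_t=I_nR'_t$ for all $t\le t_0$.

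We have $R=A(BT'-B'T)$. Up to a monomial factor, $*$ changes the sign of the second factor, so $2t_0\le h+i-1$. Together with $t_0\ge i$ and (7), this gives
$$t_0<h,\qquad t_0<H/2.$$

Let $t=bi+s$ be the first row in which some $D^k$ is nonzero. Then $i\le t\le t_0$. By Lemma 3.10, the polynomials $R_t$ and $R'_t$ have the form in Lemma 3.2. In case (a), the hypotheses of Lemma 3.2 follow from (3), as in Lemma 3.3. In case (b), they follow from $\delta_k\le0$ and from (3) and Lemma 3.4(b) in row $bi$.

So all $\delta_k$ are equal and nonzero, and all $a_k$ are equal. Put $t'=t$ in case (a) and $t'=bi$ in case (b). Then $i\le t'\le t_0$, and
$$P(t')=q\mathbf 1,\qquad Q(t')=q'\mathbf 1$$
for some integers $q,q'$.

By Proposition 3.8(b) and monotonicity, $P$ equals the nonconstant vector $P(i)$ in the rows $i,\dots,i+j$. Hence $i+j<t'<h$. Now (3) in row $i+j$ gives $l_Y\le r_X+1$, that is, $\epsilon_1\le\epsilon_2$. Since $\epsilon$ is not constant, the inequalities $\epsilon_1\le\epsilon_4$ and $\epsilon_3\le\epsilon_2$ cannot both be equalities: otherwise $\epsilon_1\le\epsilon_2=\epsilon_3\le\epsilon_4=\epsilon_1$.

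Suppose that $\epsilon_1<\epsilon_4$. Then
$$(\rho_{X'}-\lambda_Y)(i)\ge1,\qquad (\rho_{Y'}-\lambda_X)(i+j)\ge2.$$
By (2), both functions are nondecreasing on $[0,H/2]$. In row $t'$ the first inequality gives $q\ge q'$, and the second gives $q'\ge q+1$. This is a contradiction. If $\epsilon_3<\epsilon_2$, the same argument applies to $\rho_X-\lambda_{Y'}$ and $\rho_Y-\lambda_{X'}$. ∎

*Proof of Theorem 2.1, (i) ⇒ (ii).* By Lemma 3.11, $D^3=x^{n'}D^4$. Suppose that $t\le H$ is the first row in which these polynomials are nonzero. Then $t\ge i$, and $a_3=n'+a_4$ in the notation of Lemma 3.10. But $a_3\le a_4$, by (4) in case (a) and by Lemma 3.4(b) in case (b). So there is no such row.

Hence all complete blocks are regular for $k=3,4$. Let $S=\sum_bX'_{bi}\,y^{bi}$, where $b$ runs over the complete blocks. This polynomial has coefficients $0$ and $1$, and
$$X'=ST+E,$$
where $E$ occupies fewer than $i$ consecutive rows.

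In suitable coordinates, $T=I_{k+1}+yI_k$ for some $k\ge1$. This polynomial is irreducible, and it does not divide its reflection. So $X'T'=Y'T$ implies that $T$ divides $X'$, and hence $E$. As $T$ occupies $i$ rows, $E=0$. Therefore $X'=S\oplus T$ and $Y'=S\oplus T'$.

Thus, in suitable unimodular coordinates, the classes $[K]$ and $[L]$ are $[S\oplus T_k]$ and $[S\oplus(-T_k)]$ in some order. Replacing $S$ by $-S$ reverses this order. After a translation we have $o\in S$, and (AL) shows that $S$ is $k$-admissible. ∎

## 4 Proof of Corollary 2.2

Suppose that $K$ is not determined. By Theorem 2.1, we may assume that $\overline K=\overline S+\overline{T_k}$ with $S$ a $k$-admissible set. Since $S$ is not centrally symmetric, all three permitted directions occur among the edges of $\overline S$. So the edge directions of $K$, in cyclic order, are
$$(1,0),\quad(k,1),\quad(0,1),\quad(-1,2),\quad(-1,1),\quad(-k-1,1).$$
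They come alternately from $\overline{T_k}$ and $\overline S$. Each of the directions $(0,1)$ and $(-1,1)$ occurs in exactly one edge of $K$, and that edge has two points. This proves (a) and (b).

Let $(K,L)$ be any nontrivially homometric pair in $\mathcal K(\mathbb Z^2)$. By Theorem 2.1, the polygon $\overline L$ arises from $\overline K$, up to translation and reflection, by exchanging $\ell_K(e)$ and $\ell_K(-e)$ for every second edge direction. The two ways of doing this give polygons that are reflections of each other. So $K$ determines $[L]$, which proves (c). ∎
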